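\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bd}{\mathbf d}
\newcommand{\bL}{\mathbf\Lambda}
\newcommand{\bW}{\mathbf W}
\DeclareMathOperator{\rep}{\mathbf{rep}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\pagestyle{plain}

\title{A counting rule for $GL$-multiplicities of orbit closures\\ in finite representation type}
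\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the multiplicities of irreducible $GL$-representations in the coordinate ring of every orbit closure of modules over every algebra of finite representation type. Each multiplicity is the number of solutions of an explicit system of rank conditions, and the solutions index a basis of highest-weight vectors made of determinants. This leads to a positive lattice-point rule, depending on a random seed, which places the multiplicities in $\#\mathsf P/\mathsf{poly}$. The results cover all quiver loci of types $A$, $D$ and $E$, and large families for tame and wild quivers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The modules of a given dimension vector over a finite-dimensional algebra form an affine variety, on which a product of general linear groups acts by change of basis. Among the orbit closures are determinantal varieties, varieties of complexes, closures of nilpotent conjugacy classes, and quiver loci. A basic problem is to decompose their coordinate rings into irreducible representations.

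For varieties of complexes this goes back to De Concini--Strickland \cite{DS}. Cavey--Hardt--Yong \cite{CHY} recently found a positive rule for all quiver loci of type $A$. Their argument starts from the identification of these loci with patches of Schubert varieties \cite{KR}. We know of no published positive rule in types $D$ and $E$, or for general algebras with relations.

We treat all algebras of finite representation type by a single argument, which uses no classification. It does not require equations for the orbit closure or any knowledge of its singularities. The answer extends to orbit closures the theorem of Derksen--Schofield--Weyman \cite{DSW} that spaces of semi-invariants on a full quiver representation space have enumerative dimensions.

\subsection{Main result}

Let $Q$ be a finite quiver with vertex set $Q_0$, and let $A$ be the quotient of its path algebra $\C Q$ by an admissible ideal. Write $e_i$ for the idempotent at $i$, so that $Ae_i$ is spanned by the paths starting at $i$. Let $M=\bigoplus_iM_i$ be a finite-dimensional left $A$-module of dimension vector $\bd=(d_i)$. It is a point of the representation space $\rep_Q(\bd)$, and $\Omega$ denotes the closure of its orbit under $GL=\prod_iGL_{d_i}$. We have
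\[
\C[\Omega]\cong\bigoplus_{\bL}V_{\bL}^{\oplus m_{\Omega,\bL}},
\]
where $\bL=(\lambda^{(i)})_{i\in Q_0}$ runs over the dominant weights, $\lambda^{(i)}=(\lambda^{(i)}_1\ge\dots\ge\lambda^{(i)}_{d_i})\in\Z^{d_i}$. Scalars act trivially, so we always assume that the entries of $\bL$ sum to zero.

\begin{definition}
$M$ has \emph{finite quotient type} if only finitely many indecomposable modules, up to isomorphism, are quotients of direct sums of copies of $M\oplus A^*$.
\end{definition}

Here $A^*=\Hom_\C(A,\C)$. Every module over a representation-finite algebra has finite quotient type. So does every preinjective representation of an acyclic quiver, and every representation of an acyclic Euclidean quiver with no preprojective summand (Lemma~\ref{lem:examples}).

The dual space $M^*$ is a right $A$-module by $(xa)(m)=x(am)$, and $xa\in M_i^*$ when $a\in Ae_i$. Choose an integer $w\ge0$ so that all the numbers
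\[
\kappa^{(i)}_r=\lambda^{(i)}_r+w
\]
are nonnegative. Our unknown is a tuple $x=(x_1,\dots,x_w)\in(M^*)^w$. For each vertex $i$ and each $k\ge1$ take general elements $c_{i,k}\in M_i^*$ and $a_{i,k,1},\dots,a_{i,k,w}\in Ae_i$, and put
\[
\ell_{i,k}(x)=c_{i,k}+x_1a_{i,k,1}+\dots+x_wa_{i,k,w}\in M_i^*.
\]
The \emph{rank system} of $(M,\bL)$ is
\begin{equation}\label{eq:system}
\dim\operatorname{span}\bigl\{\ell_{i,k}(x):1\le k\le\kappa^{(i)}_r+d_i-r\bigr\}\le d_i-r
\qquad(i\in Q_0,\ 1\le r\le d_i).
\end{equation}

\begin{theorem}\label{thm:main}
If $M$ has finite quotient type, then $m_{\Omega,\bL}$ is the number of solutions $x$ of \eqref{eq:system}.
\end{theorem}

Each solution also determines a highest-weight vector, given by one determinant. These vectors form a basis (Corollary~\ref{cor:basis}).

For example, let $Q$ be the $D_4$ quiver with all arrows pointing to the center, and let $M$ consist of three nonzero vectors $v_1,v_2,v_3\in\C^2$. Take the weight $(-1,-2)$ at the center, the weight $(1)$ at each leaf, and $w=2$. Let $X$ be the $2\times2$ matrix whose rows are the first two forms at the center. After the unknowns at the leaves are eliminated, \eqref{eq:system} becomes
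\[
\rank X\le1,\qquad u_j^{\mathsf T}Xv_j=c_j\quad(j=1,2,3),
\]
with $u_j\in\C^2$ and $c_j\in\C$ general. Write $X=pq^{\mathsf T}$. The solutions correspond to the points $[p]\in\mathbb P^1$ such that $\sum_j\gamma_jc_j/(u_j^{\mathsf T}p)=0$ for every relation $\sum_j\gamma_jv_j=0$. So $m_{\Omega,\bL}$ is $2$, $1$ or $0$ according as the vectors lie on three, two or one distinct lines.

The usual formal meaning of a positive rule is membership in $\#\mathsf P$: one counts objects of polynomial size that can be recognized in polynomial time. The class $\#\mathsf P/\mathsf{poly}$ allows the test to read, in addition, a string of polynomial length that depends only on the size of the input. In Section~\ref{sec:count} we replace the solutions of \eqref{eq:system} by \emph{admissible points}. These are the points of a lattice that pass an explicit test, whose coefficients are read from a \emph{seed}.

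Fix $A$ and a module $M_\circ$ of finite quotient type. Assume that $A$ and the finitely many indecomposables in the definition are given by matrices over a number field. An \emph{input} is a pair $(M,\bL)$, where $M$ is a direct sum of indecomposable summands of $M_\circ$, specified by their multiplicities. Its \emph{size} is $\sum_id_i+\sum_{i,r}|\lambda^{(i)}_r|$. When $A$ is representation-finite, $M_\circ$ can be chosen so that every module is allowed.

\begin{theorem}\label{thm:count}
For inputs of size at most $\nu$, seeds and admissible points have bit length polynomial in $\nu$, and admissibility is decidable in time polynomial in $\nu$. All but a fraction $2^{-\nu}$ of the seeds satisfy
\[
m_{\Omega,\bL}=\#\{\text{admissible points for }(M,\bL)\}
\]
for all these inputs simultaneously. In particular, $(M,\bL)\mapsto m_{\Omega,\bL}$ is in $\#\mathsf P/\mathsf{poly}$.
\end{theorem}

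This applies to every orbit closure for every orientation of $E_6$, $E_7$ and $E_8$. It is not a tableau rule like that of \cite{CHY}, and we have not removed the seed. Hodges--Yin \cite{HY} have just shown that type $A$ Schubert structure constants are in $\#\mathsf P$. We do not know a reduction of \eqref{eq:system} to their theorem, since the maps of $M$ are in special position.

Some hypothesis on $M$ is needed. For an acyclic quiver, the conclusion of Theorem~\ref{thm:main} holds for all $M$ and $\bL$ if and only if the quiver is Dynkin (Theorem~\ref{thm:sharp}).

\subsection{Proof methods and organization of the paper}

Section~\ref{sec:prelim} rewrites \eqref{eq:system} as a Schubert problem on the vector space $\Hom_A(M,I)$, where $I$ is injective. Section~\ref{sec:model} compactifies this space by a smooth quiver Grassmannian over an auxiliary algebra. The construction is due to Cerulli Irelli--Feigin--Reineke \cite{CFR}, Crawley-Boevey--Sauter \cite{CBS} and Pressland--Sauter \cite{PS}. We prove the properties that we use.

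The main step is in Section~\ref{sec:trace}. The Jacobian of the Schubert problem is the diagonal value of a bilinear pairing. An argument of Belkale \cite{Belkale}, also used in \cite{DSW}, shows that the rank of this pairing is at least the number of solutions. We prove the opposite inequality by a trace formula, which writes the pairing as a sum of one rank-one term for each solution. Section~\ref{sec:character} identifies the rank with $m_{\Omega,\bL}$.

Section~\ref{sec:count} proves Theorem~\ref{thm:count}. Naming a solution by a nearby point that is tested with Newton's method is an idea of Smale \cite{Smale}. The work is to show that polynomially many digits suffice, and for this we prove that approximate submodules are close to true ones, uniformly in the dimension. Section~\ref{sec:quivers} specializes to quivers without relations.

\section{Preliminaries}\label{sec:prelim}

\subsection{Modules of finite quotient type}

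We use standard facts on representations of algebras and tilting theory; see \cite{Happel,Ringel}. The group $GL$ acts on $\C[\Omega]$ by $(gf)(N)=f(g^{-1}N)$. Since $\C[\Omega]$ embeds in $\C[GL]$, each $m_{\Omega,\bL}$ is finite.

\begin{lemma}\label{lem:examples}
Let $A=\C Q$ with $Q$ acyclic. Then $M$ has finite quotient type if it is preinjective, or if $Q$ is Euclidean and $M$ has no preprojective summand.
\end{lemma}

\begin{proof}
Quotients of injective modules are injective. So an indecomposable quotient $X$ of $(M\oplus A^*)^k$ is injective or is a quotient of $M^k$. A preinjective module has nonzero maps to only finitely many indecomposables. This proves the first claim, and reduces the second to the case of regular $M$.

In that case $X$ is preinjective or lies in one of the finitely many tubes containing a summand of $M$. On such modules $\dim\Hom(M,X)$ is bounded. In a tube this follows from uniseriality. For preinjective $X$ the dimension is given by the Euler form, and $M$ is periodic under the Auslander--Reiten translate. Hence $\dim X\le\dim M\cdot\dim\Hom(M,X)$ is bounded, which leaves finitely many $X$.
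\end{proof}

\subsection{Schubert varieties}\label{sec:schubert}

Let $W$ be a vector space of dimension $d+\alpha$, and let $\kappa$ be a partition with at most $d$ rows and $\alpha$ columns. Let $r_1<\dots<r_t$ be the rows containing its corners, and put $k_s=\kappa_{r_s}+d-r_s$. A partial flag $E=(E_1\subset\dots\subset E_t)$ with $\operatorname{codim}E_s=k_s$ defines the Schubert variety
\[
X_\kappa(E)=\{N\in\Gr_d(W):\dim(N\cap E_s)\ge r_s\text{ for all }s\},
\]
of codimension $|\kappa|$. Let $X^\circ_\kappa(E)$ be the open subset where equality holds for all $s$. Its complement in $X_\kappa(E)$ has codimension at least $3$, because enlarging a corner rectangle by a row and a column adds at least three boxes to $\kappa$.

A point $N\in X^\circ_\kappa(E)$ has two \emph{induced flags}. The first consists of the spaces $N_s=N\cap E_s$, of dimension $r_s$. The second consists of the images $C_s$ of the $E_s$ in $C=W/N$, of codimension $\kappa_{r_s}$. The variety $X^\circ_\kappa(E)$ is smooth, with normal space
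\begin{equation}\label{eq:normal}
\Hom(N,C)/\{f:f(N_s)\subseteq C_s\text{ for all }s\}
\end{equation}
at $N$; see, for instance, \cite{Belkale}.

\subsection{The rank system as a Schubert problem}\label{sec:translate}

Put
\[
I=(A^*)^w,\qquad W=M\oplus I,\qquad \alpha_i=\dim I_i,\qquad n=w\textstyle\sum_id_i=\sum_i|\kappa^{(i)}|.
\]
Then $I_i^*=(Ae_i)^w$. We identify $(M^*)^w$ with $\Hom_A(M,I)$ by sending $x$ to the map $m\mapsto(a\mapsto x_j(am))_{j=1}^w$. The coefficients of $\ell_{i,k}$ describe a general linear form on $W_i$, and $\ell_{i,k}(x)$ is its restriction to the graph $N_i\subseteq W_i$ of $x$ at the vertex $i$. So \eqref{eq:system} says that
\begin{equation}\label{eq:schubertproblem}
N_i\in X_{\kappa^{(i)}}(E^{(i)})\quad\text{for all }i\in Q_0,
\end{equation}
where the flags $E^{(i)}$ are general. If $\kappa^{(i)}_1>\alpha_i$ for some $i$, there is no solution. In every case the number of solutions is finite, by Kleiman's transversality theorem \cite{Kleiman}.

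\begin{lemma}\label{lem:w}
The number of solutions of \eqref{eq:system} does not depend on $w$.
\end{lemma}

\begin{proof}
Suppose that $w$ is allowed, and consider the system for $w+1$. The conditions with $r=d_i$ force $\ell_{i,1}(x)=0$ for all $i$. Adding these equations over $i$ gives one equivalent equation
\[
c+x_1a_1+\dots+x_wa_w+x_{w+1}a=0
\]
in $M^*$. Here $a$ is a general element of $A$, hence a unit, so the equation determines $x_{w+1}$. Any other form $c'+\sum_{j\le w}x_jb_j+x_{w+1}b$ becomes
\[
(c'-ca^{-1}b)+\sum_{j\le w}x_j(b_j-a_ja^{-1}b).
\]
These new forms are again general, and the conditions left on them are those of the system for $w$.
\end{proof}

\section{A smooth compactification of $\Hom_A(M,I)$}\label{sec:model}

\subsection{Clean modules}

Let $B$ be a basic finite-dimensional algebra. Call a $B$-module $\bW$ \emph{clean} if $B$ has global dimension at most $2$, the projective and injective dimensions of $\bW$ are at most $1$, and $\Ext^1_B(\bW,\bW)=0$. Let $\Gr_f(\bW)$ be the projective scheme of submodules with dimension vector $f$.

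\begin{lemma}\label{lem:smooth}
Let $\bW$ be clean and let $Y=\Gr_f(\bW)$ be nonempty. Then $Y$ is smooth, irreducible and unirational. The spaces $\Hom_B(F,\bW/F')$ form a vector bundle on $Y\times Y$, whose restriction to the diagonal is the tangent bundle.
\end{lemma}

\begin{proof}
Let $F,F'\in Y$ and $G=\bW/F$. The exact sequences
\begin{equation}\label{eq:chase}
\begin{gathered}
\Ext^2(\bW,-)\to\Ext^2(F,-)\to\Ext^3(G,-),\\
\Ext^1(\bW,\bW)\to\Ext^1(F,\bW)\to\Ext^2(G,\bW),\\
\Ext^1(F,\bW)\to\Ext^1(F,\bW/F')\to\Ext^2(F,F')
\end{gathered}
\end{equation}
show in turn that $F$ has projective dimension at most $1$, that $\Ext^1(F,\bW)=0$, and that $\Ext^1(F,\bW/F')=0$. The tangent space of $Y$ at $F$ is $\Hom(F,G)$ and obstructions lie in $\Ext^1(F,G)$, so $Y$ is smooth. The dimension of $\Hom(F,\bW/F')$ is a value of the Euler form, so it is constant. This gives the vector bundle.

There is one projective module $P^0$ that surjects onto every $F\in Y$. The kernel is projective, and its isomorphism class $P^1$ is determined by $f$, because the Cartan matrix of $B$ is invertible. The injections $u:P^1\to P^0$ with $\Ext^1(\operatorname{coker}u,\bW)=0$ form an open subset of a vector space. Over it, the spaces $\Hom(\operatorname{coker}u,\bW)$ form a vector bundle. The injective maps form an open subset of this bundle, which maps onto $Y$.
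\end{proof}

\subsection{The auxiliary algebra}

Let $M$ have finite quotient type. Let $\mathcal G$ be the category of all quotients of direct sums of copies of $M\oplus A^*$.

\begin{proposition}[cf.\ \cite{CFR,CBS,PS}]\label{prop:B}
There are a basic algebra $B$, whose vertex set contains $Q_0$, and a fully faithful linear functor $c$ from $\mathcal G$ to $B$-modules, such that every $c(X)$ is clean and $c(X)_i=X_i$ naturally for $i\in Q_0$.
\end{proposition}

\begin{proof}
The category $\mathcal G$ has finitely many indecomposables. So the contravariant linear functors from $\mathcal G$ to finite-dimensional vector spaces are the modules over a finite-dimensional algebra $\Gamma$. For $X\in\mathcal G$, the functor $h_X=\Hom_A(-,X)$ is projective and $s_X=\Hom_A(X,-)^*$ is injective.

Any functor has a presentation $h_{X_1}\to h_{X_0}$. Let $X_2$ be the largest submodule of $\ker(X_1\to X_0)$ that lies in $\mathcal G$. Since $\mathcal G$ is closed under quotients, $0\to h_{X_2}\to h_{X_1}\to h_{X_0}$ is exact. Hence $\Gamma$ has global dimension at most $2$. If $J$ is an injective $A$-module, every map $X_2\to J$ extends to $X_1$, so $\Ext^2_\Gamma(-,h_J)=0$. It follows that
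\begin{equation}\label{eq:ext2}
\Ext^2_\Gamma(-,H)=0\quad\text{for every quotient $H$ of $h_J$.}
\end{equation}

Let $X$ be the sum of the indecomposables of $\mathcal G$, let $X\to J$ be an injective envelope, and put $T=h_J\oplus h_J/h_X$. Then $T$ has projective dimension at most $1$. Also $\Ext^1_\Gamma(T,h_J)=0$, again by injectivity of $J$. Since $T$ is a quotient of $h_J^2$, we get $\Ext^1_\Gamma(T,T)=0$. The sequence $0\to h_X\to h_J\to h_J/h_X\to0$ now shows that $T$ is a tilting module.

Let $B$ be the endomorphism algebra of the basic version of $T$, with the convention that $\Hom_\Gamma(T,-)$ takes values in $B$-modules. By Happel's theorem \cite[Chapter III]{Happel}, $\mathrm R\!\Hom_\Gamma(T,-)$ is an equivalence of bounded derived categories. Under it, a $B$-module corresponds to a complex $V$ whose cohomology lies in degrees $-1$ and $0$, with $H^0V$ a quotient of a sum of copies of $T$. Thus \eqref{eq:ext2} applies to $H^0V$.

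For two such complexes, $\Hom(V,V'[3])$ is built from the groups $\Ext^{3+p-q}_\Gamma(H^pV,H^qV')$ with $p,q\in\{-1,0\}$. The only one of degree less than $3$ is $\Ext^2_\Gamma(H^{-1}V,H^0V')$, which is zero. So $B$ has global dimension at most $2$.

Now define $c(X)=\Hom_\Gamma(T,s_X)$ for any $X\in\mathcal G$. This module corresponds to $s_X$. By Yoneda's lemma and the injectivity of $s_X$, the functor $c$ is fully faithful and $\Ext^1_B(c(X),c(X))=0$. We have $\Hom(V,s_X[2])=\Hom_\Gamma(H^{-2}V,s_X)=0$. Also $\Hom(s_X,V[2])$ is built from $\Ext^2_\Gamma(s_X,H^0V)$ and $\Ext^3_\Gamma(s_X,H^{-1}V)$, which vanish. So $c(X)$ is clean.

Finally, let $J(i)=(e_iA)^*$. The summand $h_{J(i)}$ of $T$ is a vertex of $B$, which we call $i$. Then $c(X)_i=s_X(J(i))=X_i$.
\end{proof}

Put $\bW=c(M)\oplus c(I)$, let $f$ be the dimension vector of $c(M)$, and let $Y=\Gr_f(\bW)$. The complements to $c(I)$ in $\bW$ are the graphs of the elements of
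\[
\Hom_B(c(M),c(I))=\Hom_A(M,I).
\]
They form an open subset of $Y$, which is dense by Lemma~\ref{lem:smooth}. In particular $\dim Y=n$. For general flags, Kleiman's theorem shows that every $F\in Y$ whose components $N_i=F_i$ satisfy \eqref{eq:schubertproblem} lies in this open subset. So we may count the solutions of \eqref{eq:system} on $Y$.

\section{The determinant pairing and a trace formula}\label{sec:trace}

\subsection{The pairing}

In this section $\bW$ is any clean module, $Y=\Gr_f(\bW)$ has dimension $n$, and $Q_0$ is a set of vertices of $B$. For $i\in Q_0$ fix a partition $\kappa^{(i)}$ that indexes a Schubert variety in $\Gr_{f_i}(\bW_i)$, and assume $\sum_i|\kappa^{(i)}|=n$. Let $\mathfrak F$ be the product of the corresponding partial flag varieties of the $\bW_i$. For $E\in\mathfrak F$, a \emph{solution} is an $F\in Y$ with $F_i\in X_{\kappa^{(i)}}(E^{(i)})$ for all $i\in Q_0$.

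Let $Z\to Y$ be the bundle whose points are a submodule $F$ together with partial flags in the spaces $F_i$, of the type induced in \S\ref{sec:schubert}. Define $Z'\to Y$ in the same way, using the quotients $\bW_i/F_i$. For $z\in Z$ over $F$ and $z'\in Z'$ over $F'$, formula \eqref{eq:normal} defines an $n$-dimensional quotient $\mathcal N_{z,z'}$ of $\bigoplus_{i\in Q_0}\Hom(F_i,\bW_i/F'_i)$. Put
\[
\theta(z,z')=\det\bigl(\Hom_B(F,\bW/F')\longrightarrow\mathcal N_{z,z'}\bigr).
\]
By Lemma~\ref{lem:smooth}, $\theta$ is a section of a line bundle on $Z\times Z'$. Both factors are smooth, projective and unirational, so this bundle has the form $\mathcal L\boxtimes\mathcal L'$. Thus
\[
\theta\in H^0(Z,\mathcal L)\otimes H^0(Z',\mathcal L').
\]
Fix $F_0\in Y$, and let $\theta_0$ be the restriction of $\theta$ to the product of the fibers of $Z$ and $Z'$ over $F_0$. Its rank as a tensor is the largest size of a nonsingular matrix of values $(\theta_0(z_j,z'_k))$.

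\subsection{The trace formula}

\begin{theorem}\label{thm:trace}
Suppose that $F\cong F_0$ and $\bW/F\cong\bW/F_0$ for all $F$ in a dense open subset of $Y$. Then the number of solutions for general $E$ is $\rank\theta_0$.
\end{theorem}

\begin{proof}
Let $S\subseteq Y\times\mathfrak F$ be the set of pairs $(F,E)$ in which $F$ is a solution for $E$. Define $S^\circ\subseteq S$ by replacing each $X_\kappa$ with $X_\kappa^\circ$. Both are fiber bundles over $Y$. Hence $S$ is irreducible of dimension $\dim\mathfrak F$, the open set $S^\circ$ is smooth, and $S\setminus S^\circ$ has codimension at least $3$. Let $\pi:S\to\mathfrak F$ be the projection, and put $\mathfrak U=\mathfrak F\setminus\pi(S\setminus S^\circ)$. Then $S^\circ$ is proper over $\mathfrak U$, and $\mathfrak F\setminus\mathfrak U$ has codimension at least $3$.

Taking induced flags gives a surjective morphism $(\zeta,\zeta'):S^\circ\to Z\times_YZ'$. By \eqref{eq:normal} there is an exact sequence of vector bundles on $S^\circ$,
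\[
0\to T_{S^\circ}\to T_Y\oplus T_{\mathfrak F}\to\mathcal N_{\zeta,\zeta'}\to0,
\]
in which $T_Y\to\mathcal N_{\zeta,\zeta'}$ is the map defining $\theta$. Therefore
\begin{equation}\label{eq:jacobian}
\text{$\theta(\zeta,\zeta')$ is the Jacobian determinant of $\pi$, up to a unit.}
\end{equation}
If $\pi$ is not dominant, there are no solutions for general $E$, and $\theta$ vanishes on $Z\times_YZ'$. Then $\theta_0=0$, as required. So assume that $\pi$ has degree $\mu>0$.

Let $E$ be general, with solutions $F^1,\dots,F^\mu$ and induced flags $(z_j,z'_j)$. By \eqref{eq:jacobian}, $\theta(z_j,z'_j)\ne0$. If $j\ne k$, the composite $F^j\to\bW\to\bW/F^k$ is nonzero. It sends $F^j_i\cap E^{(i)}_s$ into the image of $E^{(i)}_s$, so its class in $\mathcal N_{z_j,z'_k}$ is zero. Thus
\begin{equation}\label{eq:diagonal}
\theta(z_j,z'_k)\ne0\iff j=k.
\end{equation}
Since $E$ is general, we can choose isomorphisms $F^j\cong F_0$ and $\bW/F^k\cong\bW/F_0$. They carry all these flags to the fibers over $F_0$ and preserve \eqref{eq:diagonal}. Hence $\rank\theta_0\ge\mu$.

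For the opposite inequality, consider the section of $\mathcal L\boxtimes\mathcal L'$ given by
\begin{equation}\label{eq:trace}
\Theta_E(z,z')=\sum_{j=1}^\mu\frac{\theta(z,z'_j)\,\theta(z_j,z')}{\theta(z_j,z'_j)}.
\end{equation}
It has rank at most $\mu$. We claim that it does not depend on $E$.

Fix $z$ and $z'$, and trivialize the line $\mathcal L_z\otimes\mathcal L'_{z'}$. Then
\[
\tau=\frac{\theta(z,\zeta')\,\theta(\zeta,z')}{\theta(\zeta,\zeta')}
\]
is a rational function on $S^\circ$, because its numerator and denominator are sections of the same line bundle. The function $E\mapsto\Theta_E(z,z')$ is the trace of $\tau$ along $\pi$. Let $\eta$ be a nowhere vanishing differential form of top degree on an open subset of $\mathfrak U$. By \eqref{eq:jacobian}, the form $\tau\,\pi^*\eta$ is regular. For a proper generically finite map of smooth varieties, the trace of a regular form of top degree is regular. So $\operatorname{Tr}(\tau)\,\eta$ is regular, and $\operatorname{Tr}(\tau)$ is a regular function on $\mathfrak U$. It extends to the smooth projective variety $\mathfrak F$, and is therefore constant. This proves the claim.

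Write $\Theta$ for the common value of the $\Theta_E$. Take a general point $(F,E)$ of $S^\circ$, and compute $\Theta$ using this $E$. By \eqref{eq:diagonal}, only one term of \eqref{eq:trace} survives at the induced flags of $(F,E)$, and it equals the value of $\theta$ there. So $\Theta=\theta$ on a dense subset of $Z\times_YZ'$, and hence on all of it. Restricting to the fiber over $F_0$ gives $\rank\theta_0\le\mu$.
\end{proof}

\section{Highest-weight vectors and the proof of Theorem~\ref{thm:main}}\label{sec:character}

For now $M$ is any $A$-module. Let $V_i=\C^{d_i}$ and $U_i=I_i^*=(Ae_i)^w$. A point $N\in\Omega$ is an $A$-module structure on $\bigoplus_iV_i$, and has an action map
\[
a_N:\bigoplus_iV_i\otimes U_i\longrightarrow N^w=\C^n,\qquad v\otimes u\longmapsto u\cdot v.
\]
Its transpose is the inclusion $\Hom_A(N,I)\subseteq\bigoplus_i\Hom(V_i,I_i)$. Let $p(N)=\bigwedge^na_N$, a linear form on $\bigwedge^n(\bigoplus_iV_i\otimes U_i)$. By the dual Cauchy formula,
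\[
\textstyle\bigwedge^n\bigl(\bigoplus_iV_i\otimes U_i\bigr)=\bigoplus_{\kappa}S_\kappa V\otimes S_{\kappa'}U.
\]
Here $\kappa$ runs over tuples of partitions of total size $n$, the prime denotes transposition, and $S_\kappa V=\bigotimes_iS_{\kappa^{(i)}}V_i$. Let $p_\kappa(M)$ be the bilinear form on $S_\kappa V\times S_{\kappa'}U$ given by $p(M)$.

\begin{lemma}\label{lem:rank}
For $\kappa=\bL+w$ we have $\rank p_\kappa(M)\le m_{\Omega,\bL}$, with equality for all large $w$.
\end{lemma}

\begin{proof}
Write $\det$ for the character $\prod_i\det g_i$ of $GL$. Since $a_{gN}\circ g=g\circ a_N$, the map
\[
\textstyle\bigwedge^n\bigl(\bigoplus_iV_i\otimes U_i\bigr)\otimes\det^{-w}\longrightarrow\C[\Omega],\qquad \xi\longmapsto\bigl(N\mapsto p(N)(\xi)\bigr),
\]
is $GL$-equivariant. Let $\mathcal P_w$ be its image. The copies of $V_{\bL}=S_\kappa V\otimes\det^{-w}$ in the source are indexed by the vectors $\eta\in S_{\kappa'}U$. The orbit of $M$ is dense in $\Omega$, so the copy indexed by $\eta$ maps to zero exactly when $p_\kappa(M)(-,\eta)=0$. Hence $V_{\bL}$ has multiplicity $\rank p_\kappa(M)$ in $\mathcal P_w$.

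The space $\mathcal P_w$ is spanned by the maximal minors of $a_N$. This matrix is a direct sum of $w$ equal blocks. The columns of a block include those of the identity matrix and those of every arrow matrix of $N$. So the maximal minors of a block include $1$ and, up to sign, every coordinate function on $\rep_Q(\bd)$. Thus $\mathcal P_w$ contains all polynomials of degree at most $w$. For large $w$ it contains the whole $V_{\bL}$-isotypic component, which is finite-dimensional.
\end{proof}

\begin{lemma}\label{lem:same}
Suppose that $\kappa^{(i)}_1\le\alpha_i$ for all $i$. Define $\theta_0$ as in Section~\ref{sec:trace} from the subspace $\Hom_A(M,I)\subseteq\bigoplus_i\Hom(V_i,I_i)$. Then $\rank\theta_0=\rank p_\kappa(M)$.
\end{lemma}

\begin{proof}
Take flags $N_{i,s}\subseteq V_i$ and $C_{i,s}\subseteq I_i$. Choose a basis $v_{i,1},v_{i,2},\dots$ of $V_i$ in which each $N_{i,s}$ is spanned by an initial segment. Choose a basis $u_{i,1},u_{i,2},\dots$ of $U_i$ in which each $C_{i,s}^\perp$ is spanned by an initial segment. The dual of $\mathcal N$ has a basis consisting of the tensors $v_{i,r}\otimes u_{i,b}$, where $(r,b)$ is a box of $\kappa^{(i)}$. So the value of $\theta_0$ at these flags is
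\begin{equation}\label{eq:det}
\det\bigl(u_{i,b}\cdot v_{i,r}\ :\ i\in Q_0,\ (r,b)\in\kappa^{(i)}\bigr),
\end{equation}
a determinant of $n$ vectors in $M^w$. The wedge product of the tensors $v_{i,r}\otimes u_{i,b}$ is the product of the highest-weight vectors of $S_\kappa V$ and $S_{\kappa'}U$ for the chosen bases. As the bases vary, these vectors span $S_\kappa V$ and $S_{\kappa'}U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:w} we may take $w$ large. Then $m_{\Omega,\bL}=\rank p_\kappa(M)$ by Lemma~\ref{lem:rank}. If $\kappa^{(i)}_1>\alpha_i$ for some $i$, then $S_{\kappa'}U=0$ and there are no solutions. Otherwise apply Theorem~\ref{thm:trace} to $\bW=c(M)\oplus c(I)$ and $F_0=c(M)$. Its hypothesis holds on the open set of graphs. So the number of solutions is $\rank\theta_0$, which equals $\rank p_\kappa(M)$ by Proposition~\ref{prop:B} and Lemma~\ref{lem:same}.
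\end{proof}

A solution $x$ determines flags $C_{i,s}^\perp\subseteq(Ae_i)^w$. Explicitly, write $k_{i,s}$ for the number $k_s$ of \S\ref{sec:schubert} at the vertex $i$. Then $C_{i,s}^\perp$ consists of the vectors $\sum_k\gamma_k(a_{i,k,1},\dots,a_{i,k,w})$, where $\sum_k\gamma_k\ell_{i,k}(x)=0$ is a relation among the first $k_{i,s}$ forms. Choose bases $u_{i,b}$ adapted to these flags, and let $v_{i,r}$ be the standard basis of $V_i$. Let $f_x(N)$ be the determinant \eqref{eq:det} computed in $N^w$.

\begin{corollary}\label{cor:basis}
Let $M$ have finite quotient type. For any allowed $w$, the functions $f_x$ form a basis of the space of highest-weight vectors of weight $\bL$ in $\C[\Omega]$.
\end{corollary}

\begin{proof}
They are highest-weight vectors of weight $\bL$ by the proofs of the last two lemmas. Evaluating $f_x$ on the orbit of $M$ amounts to varying the bases $v_{i,r}$ in \eqref{eq:det}. So the $f_x$ are linearly independent by \eqref{eq:diagonal}. By Theorem~\ref{thm:main}, there are $m_{\Omega,\bL}$ of them.
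\end{proof}

\section{Admissible points and the proof of Theorem~\ref{thm:count}}\label{sec:count}

\subsection{The rule}

Construct $B$ and $c$ from the fixed module $M_\circ$. They are defined over a number field. Fix a basis $\mathcal B$ of $B$. For each indecomposable summand $X$ of $M_\circ\oplus A^*$, fix a basis of $c(X)$ compatible with its decomposition by vertices, and declare it orthonormal. We call a direct sum of these modules $c(X)$, with the resulting Hermitian metric, a \emph{standard module}.

Let $(M,\bL)$ be an input of size at most $\nu$, and take the least allowed $w$. If $\kappa^{(i)}_1>\alpha_i$ for some $i$, then $m_{\Omega,\bL}=0$ and we declare no point admissible. Otherwise let $\bW=c(M)\oplus c(I)$, $Y$ and $Z$ be as before. The standard module $\bW$ has dimension $O(\nu)$. Write $r_{i,1}<\dots<r_{i,t_i}$ for the corner rows of $\kappa^{(i)}$.

Let $\mathbb R^R$ be the space of tuples $u=(\Pi,(P_{i,s}))$ of Hermitian matrices on $\bW$, where $i\in Q_0$ and $1\le s\le t_i$. Its coordinates are the independent real and imaginary parts of the entries. We embed $Z$ in $\mathbb R^R$ by taking the orthogonal projectors onto $F$ and onto the members of its flags. Put $P_{i,t_i+1}=e_i\Pi$, and let $|\cdot|$ be the Frobenius norm. Then $Z$ is the zero set of
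\begin{align*}
\rho_0(u)={}&|\Pi^2-\Pi|^2+\sum_{b\in\mathcal B}|(1-\Pi)b\Pi|^2+\sum_y|\operatorname{tr}(e_y\Pi)-f_y|^2\\
&+\sum_{i,s}\Bigl(|P_{i,s}^2-P_{i,s}|^2+|\operatorname{tr}P_{i,s}-r_{i,s}|^2+|(1-P_{i,s+1})P_{i,s}|^2\Bigr),
\end{align*}
where $y$ runs over the vertices of $B$.

Let $\mathbb G=\bigoplus_{i\in Q_0}\operatorname{End}_\C(\bW_i)$. For $g\in\mathbb G$, let $g_{i,s}$ consist of the first $k_{i,s}$ rows of $g_i$, extended by zero to $\bW$. Put
\[
\rho(u)=\rho_0(u)+\sum_{i,s}|g_{i,s}P_{i,s}|^2.
\]
This is a real polynomial of degree $4$. Let $H(u)$ be its Hessian matrix.

Let $h=16^{-q}$, where $q$ is a sufficiently large polynomial in $\nu$. A \emph{seed} is a string of bits from which we read $g\in\mathbb G$ and $\sigma\in\mathbb R^R$, with all real coordinates in $h\Z\cap[0,1)$.

\begin{definition}
A point $u\in h(\Z^R+\sigma)$ is \emph{admissible} if $H(u)$ is invertible and
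\[
\rho(u)\le h^{3/2},\qquad \bigl\|H(u)^{-1}\nabla\rho(u)\bigr\|_\infty<h/2.
\]
\end{definition}

The first inequality bounds the coordinates of $u$, so admissible points have polynomial bit length. The test uses linear algebra and comparisons in a fixed real number field, so it takes polynomial time. It remains to count the admissible points.

We call a quantity \emph{moderate} if it is at most $2^{p(\nu)}$, for a polynomial $p$ that depends only on the fixed data and not on $q$.

\subsection{Approximate submodules}

For an orthogonal projector $\Pi$ on a standard module, put $\epsilon(\Pi)=\max_{b\in\mathcal B}\|(1-\Pi)b\Pi\|$, in the operator norm.

\begin{proposition}\label{prop:stable}
There is a constant $C$, the same for all standard modules, with the following property. If $\epsilon(\Pi)\le1/C$, then the orthogonal projector onto some submodule is within $C\epsilon(\Pi)$ of $\Pi$.
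\end{proposition}

\begin{proof}
It suffices to find $C$ such that, whenever $0<\epsilon(\Pi)\le1/C$, some orthogonal projector $\Pi'$ satisfies
\[
\|\Pi'-\Pi\|\le C\epsilon(\Pi),\qquad \epsilon(\Pi')\le\epsilon(\Pi)/2.
\]
Iteration then proves the proposition with the constant $2C$. Suppose that there is no such $C$, and choose a counterexample $(\bW_k,\Pi_k)$ for each $C=k$. Put $\epsilon_k=\epsilon(\Pi_k)$, so $\epsilon_k\to0$. Let $F_k$ and $G_k$ be the image and kernel of $\Pi_k$.

Consider the additive category $\mathcal C$ whose objects are sequences of finite-dimensional Hilbert spaces. Its morphisms are bounded sequences of linear maps, modulo the sequences that tend to zero in norm. Write the action of $b\in B$ on $\bW_k=F_k\oplus G_k$ as
\[
\begin{pmatrix}b_F&b'\\ \beta_k(b)&b_G\end{pmatrix}.
\]
Since $\beta_k(b)\to0$, the diagonal blocks make $F=(F_k)$ and $G=(G_k)$ into $B$-modules in $\mathcal C$. With $\bW=(\bW_k)$, we get a sequence of $B$-modules $0\to F\to\bW\to G\to0$ that splits in $\mathcal C$.

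For $B$-modules $X,X'$ in $\mathcal C$, let $H^j(X,X')$ be the Hochschild cohomology of $B$ with coefficients in the bimodule $\Hom_{\mathcal C}(X,X')$. The sequence above gives long exact sequences in both variables. We claim that
\[
H^3(-,-)=0,\qquad H^2(\bW,-)=0,\qquad H^2(-,\bW)=0,\qquad H^1(\bW,\bW)=0.
\]
The first holds because the projective dimension of $B$ as a bimodule equals its global dimension \cite{HappelH}. For the others, note that $\bW$ is a finite sum of objects $c(X)\otimes L$, where $L$ is an object of $\mathcal C$ and $B$ acts on the first factor. We have
\begin{align*}
H^j(c(X)\otimes L,X')&=\Ext^j_B\bigl(c(X),\Hom_{\mathcal C}(L,X')\bigr),\\
H^j(X',c(X)\otimes L)&=\Ext^j_{B^{\rm op}}\bigl(c(X)^*,\Hom_{\mathcal C}(X',L)\bigr).
\end{align*}
Moreover $\Hom_{\mathcal C}(L,\bW)$ is a direct sum of copies of the modules $c(X)$. So the remaining claims follow from the cleanness of $c(M_\circ\oplus A^*)$. The argument \eqref{eq:chase} now gives $H^1(F,G)=0$.

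Multiplying block matrices shows that $\beta_k(ab)=\beta_k(a)b_F+a_G\beta_k(b)$. So the bounded sequence $\beta_k/\epsilon_k$ is a derivation $B\to\Hom_{\mathcal C}(F,G)$, and it must be inner. That is, there is a bounded sequence of maps $\xi_k:F_k\to G_k$ with
\[
\beta_k(b)+\epsilon_k(b_G\xi_k-\xi_kb_F)=o(\epsilon_k)\qquad(b\in\mathcal B).
\]
Let $\Pi'_k$ be the projector onto the graph of $\epsilon_k\xi_k$. The failure of $b$ to preserve this graph is measured by the left side above, minus $\epsilon_k^2\xi_kb'\xi_k$. Hence $\epsilon(\Pi'_k)=o(\epsilon_k)$, while $\|\Pi'_k-\Pi_k\|=O(\epsilon_k)$. For large $k$ this contradicts the choice of $\Pi_k$.
\end{proof}

\begin{corollary}\label{cor:errorZ}
There is a moderate $K_0$ such that $\dist(u,Z)\le K_0\sqrt{\rho_0(u)}$ whenever $\sqrt{\rho_0(u)}\le1/K_0$.
\end{corollary}

\begin{proof}
Round the eigenvalues of $\Pi$ and of the $P_{i,s}$ to $0$ or $1$. Use Proposition~\ref{prop:stable} to replace $\Pi$ by the projector onto a submodule. Then, for $s=t_i,\dots,1$, project the image of $P_{i,s}$ orthogonally into the corrected image of $P_{i,s+1}$. There are polynomially many steps, and each multiplies the error by a factor polynomial in $\nu$. The final traces are integers close to $f_y$ and $r_{i,s}$, so they equal these numbers.
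\end{proof}

\subsection{Moving the flags}

Let
\[
\widetilde S=\{(z,g)\in Z\times\mathbb G:g_{i,s}P_{i,s}=0\text{ for all }i,s\}.
\]
Its fiber over $g$ is the zero set of $\rho$. As a complex variety, $\widetilde S$ is a vector bundle over $Z$. So it is smooth and irreducible, and it is proper over $\mathbb G$. The kernels of the $g_{i,s}$ form flags $E$. Where $g$ is invertible and $(F,E)\in S^\circ$, the point $z$ must be the induced flag. Hence $\dim\widetilde S=\dim\mathbb G$, and by Theorem~\ref{thm:main} a general fiber has $m=m_{\Omega,\bL}$ points.

There are $2^{O(\nu)}$ inputs of size at most $\nu$. Let $\varepsilon$ be $2^{-\nu-1}$ divided by their number.

\begin{lemma}\label{lem:lipschitz}
The number $m$ is moderate. There are moderate $1/\delta$ and $L$ such that the following holds for all $g$ in the unit cube of $\mathbb G$, outside a set of measure $\varepsilon$. Over the ball of radius $2\delta$ about $g$, the set $\widetilde S$ is the disjoint union of the graphs of $m$ maps to $Z\subset\mathbb R^R$, each with Lipschitz constant at most $L$.
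\end{lemma}

\begin{proof}
View $Z$ as a subvariety of a product of Grassmannians, and ignore the Pl\"ucker coordinates that vanish identically on it. Let $\Sigma\subsetneq\mathbb G$ be the image of the set of points of $\widetilde S$ at which the projection is not \'etale, or at which some Pl\"ucker coordinate vanishes.

We use B\'ezout's inequality \cite[Example 12.3.1]{Fulton}: if a subset of $\C^N$ is defined by equations of degree at most $e$, then the degrees of its components add up to at most $e^N$. There are moderately many standard charts and Pl\"ucker coordinates. In each chart, $\widetilde S$ is defined by quadratic equations in polynomially many variables, and the Pl\"ucker coordinates have polynomial degree. Failure to be \'etale is expressed by adjoining a vertical tangent vector with one coordinate equal to $1$. Linear projection does not increase degrees. So there is a moderate $\Delta\ge m$ with two properties:
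\begin{enumerate}
\item[(a)] $\Sigma$ lies in a hypersurface of degree at most $\Delta$.
\item[(b)] Over any complex line in $\mathbb G$, an equation $p=\gamma p'$ has at most $\Delta$ isolated solutions on $\widetilde S$. Here $\gamma\in\C$, and $p,p'$ are Pl\"ucker coordinates of the same Grassmannian.
\end{enumerate}

We also use a tube estimate \cite[Theorem 1.1]{BL}. Suppose that a real algebraic subset of $\mathbb R^N$ has dimension at most $N-1$ and is defined by equations of degree at most $\Delta$. Then its $t$-neighborhood fills at most the fraction
\[
\frac{16N\Delta t}{r}\Bigl(1+\frac{(4\Delta+1)t}{r}\Bigr)^{N-1}
\]
of any ball of radius $r$. The unit cube lies in a ball of moderate volume. By (a), we can therefore choose $\delta<1$, with $1/\delta$ moderate, so that $\dist(g,\Sigma)>3\delta$ outside a set of measure $\varepsilon$.

Over the ball of radius $3\delta$ about such a $g$, the projection is a trivial covering with $m$ holomorphic sheets. On each sheet, a ratio $\varphi=p/p'$ is holomorphic and nowhere zero. Restrict $\varphi$ to a complex disc of radius $\delta$ whose center lies within $2\delta$ of $g$. By (b), it is constant or takes each value at most $\Delta$ times. So the image of $\log\varphi$ contains no disc of radius $\pi(\Delta+1)$. Bloch's theorem now gives $|\varphi'/\varphi|=O(\Delta/\delta)$ at the center of the disc. This holds for all $p,p'$. It therefore bounds the derivative of each Pl\"ucker vector in the Fubini--Study metric, and hence the derivative of each projector.
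\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}

Fix an input. A uniformly random seed gives the point obtained by rounding down a uniformly random point of the unit cube of $\mathbb G$. For large $q$, rounding moves the point by less than $\delta$. So with probability at least $1-\varepsilon$, the conclusion of Lemma~\ref{lem:lipschitz} holds on the ball of radius $\delta$ about the point $g$ of the seed. Assume this, and let $z_1,\dots,z_m$ be the zeros of $\rho$.

We claim that, for a moderate $K_1$,
\begin{equation}\label{eq:error}
\sqrt{\rho(u)}\le1/K_1\quad\Longrightarrow\quad|u-z_j|\le K_1\sqrt{\rho(u)}\ \text{ for some }j.
\end{equation}
By Corollary~\ref{cor:errorZ}, $u$ is within $K_0\sqrt{\rho(u)}$ of some $z\in Z$. At $z$, each $|g_{i,s}P_{i,s}|$ is at most a moderate multiple of $\sqrt{\rho(u)}$. The flags are nested, so each row of $g$ is required to vanish on just one largest subspace. Subtract from the row its orthogonal projection onto that subspace. This produces $g'$ with $(z,g')\in\widetilde S$, and $|g'-g|$ is at most a moderate multiple of $\sqrt{\rho(u)}$. If $K_1$ is large enough then $|g'-g|<\delta$. So $z$ lies on one of the $m$ sheets, and $|z-z_j|\le L|g'-g|$ for some $j$. This proves \eqref{eq:error}.

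Apply \eqref{eq:error} to points tending to $z_j$. It shows that all eigenvalues of $H(z_j)$ are at least $2/K_1^2$. The second and third derivatives of $\rho$ are moderate within distance $1$ of $Z$. By Taylor's formula there is a moderate $K_2$ such that, for $|u-z_j|\le1/K_2$, the matrix $H(u)$ is positive definite and
\begin{equation}\label{eq:newton}
\rho(u)\le K_2|u-z_j|^2,\qquad\bigl|H(u)^{-1}\nabla\rho(u)-(u-z_j)\bigr|\le K_2|u-z_j|^2.
\end{equation}
In particular, distinct zeros are more than $1/K_2$ apart.

Choose the polynomial $q$ so large that $h^{1/4}$ is small compared with the reciprocal of $mRK_1^2K_2/\varepsilon$. The hyperplanes on which a coordinate lies in the corresponding set $h(\Z+\sigma_a+\frac12)$ cut $\mathbb R^R$ into cubes centered at the lattice points. A given coordinate of a given $z_j$ lies within $h^{5/4}$ of such a hyperplane with probability at most $3h^{1/4}$. So with probability at least $1-\varepsilon$ over $\sigma$, this happens for no coordinate of any $z_j$. Assume this too. Then the lattice point $u_j$ nearest to $z_j$ satisfies
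\[
\|u_j-z_j\|_\infty<h/2-h^{5/4},
\]
and every other lattice point $u$ satisfies $\|u-z_j\|_\infty>h/2+h^{5/4}$. The points $u_1,\dots,u_m$ are distinct.

Each $u_j$ is admissible by \eqref{eq:newton}, since $K_2Rh^2\le h^{3/2}$. Conversely, let $u$ be admissible. By \eqref{eq:error}, $|u-z_j|\le K_1h^{3/4}$ for some $j$. Then \eqref{eq:newton} gives
\[
\|u-z_j\|_\infty<h/2+K_2K_1^2h^{3/2}\le h/2+h^{5/4},
\]
so $u=u_j$. Thus there are exactly $m$ admissible points, except for a fraction $2\varepsilon$ of the seeds. Summing over all inputs of size at most $\nu$ bounds the fraction of bad seeds by $2^{-\nu}$. Any good seed serves as the advice string for $\#\mathsf P/\mathsf{poly}$.\qed

\section{Application to the case of quivers}\label{sec:quivers}

Let $A=\C Q$, where $Q$ is connected and acyclic. Transposition identifies the orbit closure of $M$ with that of the representation $M^*$ of the opposite quiver, and replaces $V_{\bL}$ by its dual. Applying our theorems to $M$ or to $M^*$, and using Lemma~\ref{lem:examples}, we obtain the following.

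\begin{corollary}\label{cor:quivers}
The multiplicities of $\C[\Omega]$ are counted by the solutions of a rank system, and these solutions index bases of highest-weight vectors, in each of the following cases:
\begin{enumerate}
\item[(I)] $Q$ is Dynkin and $M$ is arbitrary.
\item[(II)] $Q$ is Euclidean, and $M$ has no preprojective summand or no preinjective summand.
\item[(III)] $Q$ is arbitrary, and $M$ is preprojective or preinjective.
\end{enumerate}
\end{corollary}

Outside Dynkin type, the passage to $M^*$ cannot be skipped.

\begin{theorem}\label{thm:sharp}
The number of solutions of \eqref{eq:system} equals $m_{\Omega,\bL}$ for all $M$ and $\bL$ if and only if $Q$ is Dynkin.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{thm:main} together with Gabriel's theorem. Suppose that $Q$ is not Dynkin. Then it contains a Euclidean subquiver. Extending a representation of a subquiver by zero changes neither of the two numbers, so we may assume that $Q$ is Euclidean. Let $\langle-,-\rangle$ be its Euler form and $\boldsymbol\delta$ its null root.

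Take a projective $M$ with a quotient of dimension vector $\boldsymbol\delta$. Take $w$ large, so that $I$ has a submodule of dimension vector $\boldsymbol\delta$. Put $\boldsymbol\alpha=(\alpha_i)$. For any $W'$ of dimension vector $\bd+\boldsymbol\alpha$, the scheme $\Gr_{\bd}(W')$ is the zero scheme of a section of one fixed vector bundle on $\prod_i\Gr_{d_i}(\C^{d_i+\alpha_i})$. Its expected dimension is $\langle\bd,\boldsymbol\alpha\rangle=n$. We compare two choices of $W'$.

First, since $w$ is large, we can take $W'$ injective, and then $M$ embeds in $W'$. This $W'$ is a clean $A$-module. Its quotients of dimension vector $\boldsymbol\alpha$ are injective, hence isomorphic to $I$. A general submodule of dimension vector $\bd$ is isomorphic to $M$, since the orbit of $M$ is open. By Theorem~\ref{thm:trace} and Lemmas~\ref{lem:rank} and~\ref{lem:same}, the intersection number of $\Gr_{\bd}(W')$ with $\prod_iX_{\kappa^{(i)}}$ is at most $m_{\Omega,\kappa-w}$, for every $\kappa$ of total size $n$.

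Second, take $M\oplus I$, and stratify $\Gr_{\bd}(M\oplus I)$ by the dimension vector $\mathbf t$ of $N\cap I$. A point of a stratum consists of a submodule $N'\subseteq I$, a submodule $N''\subseteq M$, and a map $N''\to I/N'$. Here $N''$ is projective and $I/N'$ is injective. So a nonempty stratum has dimension
\[
\langle\mathbf t,\boldsymbol\alpha-\mathbf t\rangle+\langle\bd-\mathbf t,\mathbf t\rangle+\langle\bd-\mathbf t,\boldsymbol\alpha-\mathbf t\rangle=n-\langle\mathbf t,\mathbf t\rangle\le n.
\]
Thus $\Gr_{\bd}(M\oplus I)$ has the expected dimension, and its class equals that of $\Gr_{\bd}(W')$. The stratum $\mathbf t=0$ is $\Hom_A(M,I)$, and the stratum $\mathbf t=\boldsymbol\delta$ gives another component. That component has positive intersection number with some $\prod_iX_{\kappa^{(i)}}$. For $\bL=\kappa-w$, the number of solutions of \eqref{eq:system} is therefore less than $m_{\Omega,\bL}$.
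\end{proof}

\begin{example}
Let $M$ consist of four linearly independent vectors in $\C^4$, viewed as a representation of $\widetilde D_4$. Take the weight $(0,0,-2,-2)$ at the center and $(1)$ at each leaf. Here $\Omega$ is the whole representation space, and $m_{\Omega,\bL}=2$ by Schur--Weyl duality. For $w=2$, the condition at the center confines a $2\times4$ matrix to a linear space of dimension $4$. Each leaf adds one affine linear equation, so \eqref{eq:system} has only one solution. This is essentially the configuration that Pawlowski \cite{Pawlowski} used to disprove Liu's conjecture on diagram varieties. Since $M^*$ is injective, the transposed system has two solutions.
\end{example}

\end{document}
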